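\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\OR}{\mathit{OR}}
\newcommand{\T}{{\cal T}}
\newcommand{\U}{{\cal U}}
\newcommand{\M}{{\cal M}}
\newcommand{\pw}{{\cal P}}
\newcommand{\cp}{\mathop{\rm c.p.}}
\newcommand{\lh}{\mathop{\rm lh}}
\newcommand{\cf}{\mathop{\rm cf}\nolimits}
\newcommand{\ran}{\mathop{\rm ran}}
\newcommand{\Ult}{\mathop{\rm Ult}}
\newcommand{\Hull}{\mathop{\rm Hull}\nolimits}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\done}[1]{\par\nopagebreak\hfill$\square$ (\ref{#1})\par\bigskip}

\begin{document}
\setcounter{section}{-1}

\begin{center}
{\Large \bf A universal weasel in ZFC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

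In \cite{UW}, Schindler constructs a universal weasel in the theory ``ZFC $+$ there is no inner model with a Woodin cardinal.'' Earlier constructions of Steel \cite{CMIP} and Jensen had also required a measurable, respectively an inaccessible, cardinal in $V$. Under the hypothesis of \cite{UW}, Mitchell and Schindler \cite{MS} obtain universality for set-sized premice from GCH, and Jensen and Steel \cite{JS} construct the core model $K$.

These results rest on a $K^c$ construction, and the anti-large cardinal hypothesis is there to make it converge. For that purpose it is enough that all premice be domestic (cf.\ \cite{ANS}, \cite{JSSS}). Some hypothesis is necessary: by \cite{BLS} Thm.\ 1.5, it is consistent relative to a Woodin limit of Woodin cardinals that the construction of \cite{MS} does not converge. We show that the existence of a universal weasel nevertheless requires no hypothesis.

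\begin{thm}\label{main}
{\rm (ZFC)} There is an iterable universal weasel.
\end{thm}

Here ``iterable'' refers to trees of arbitrary set length, and ``universal'' has the meaning of \cite{UW} Def.\ 2.1: no premouse iterates past the weasel in a coiteration of length $\OR+1$. As in \cite{UW}, classes are definable.

One should be clear about what \ref{main} does not say. If there is an inner model with a Woodin cardinal, then our weasel is small, and its coiteration with a certain countable mouse goes on for $\OR$ steps. It is universal because such coiterations never have cofinal branches, and the definition is silent about them.

The possibility of branchless trees is pointed out in \cite{UW}, where it is left open whether there is a more useful notion of universality. We treat two such notions (cf.\ \ref{def-univ}). A weasel is {\em strongly universal} if a branch on the opponent's side never beats it, and the opponent has a branch whenever the weasel has one. It is {\em totally universal} if both branches always exist and it never loses. The first notion can be had under the hypothesis of \cite{UW}, and for the second we find the exact hypothesis.

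\begin{thm}\label{strong}
If there is no inner model with a Woodin cardinal, then $K$ is strongly universal.
\end{thm}

\begin{thm}\label{total}
{\rm (ZFC)} The following are equivalent.
\begin{itemize}
\item[(a)] There is an iterable totally universal weasel.
\item[(b)] There is no inner model with a Woodin cardinal, and $K$ is totally universal.
\item[(c)] Every tree of length $\OR$ on an iterable weasel has a cofinal branch.
\item[(d)] No iterable weasel satisfies ``$\OR$ is Woodin.''
\end{itemize}
\end{thm}

Statement (c) was known below a sharp for a proper class of strong cardinals, where all trees are almost linear (cf.\ \cite{ALI} \S 2). The hypothesis of \cite{UW} does not imply (d). So neither \ref{main} nor \ref{strong} can be improved to total universality.

The idea for \ref{main} is to iterate a weasel in which $\OR$ is Woodin until its definable classes grow as fast as those of $V$. A premouse iterating past the result would give a definable club of elementary initial segments, and this is too much for $V$ to define. The iteration is a pared-down version of Woodin's genericity iteration. The closest precedent is Friedman's theorem \cite{F} that $V$ is class generic over a definable iterate of a mouse. The way we recover a branch from a failure of Woodinness goes back to the Martin--Steel uniqueness theorem, and for trees of set length it appears in \cite{OD} Lemma 2.1. The proof of \ref{strong} uses the thick hulls of \cite{CMIP} and \cite{JS}.

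We do not know whether ZFC proves that there is an iterable strongly universal weasel.

\section{Trees of length $\OR$.}

We use the premice of \cite{FSIT}, as presented in \cite{OIMT}. A weasel is a premouse of height $\OR$. We write $N|\alpha$ for the initial segment of $N$ of height $\alpha$, and $\nu(E)$ for the natural length of $E$. Trees are normal and maximal, may be padded, and have well-founded models. Iteration maps between type III premice are extended to the unsquashed structures as usual. A premouse is {\em iterable} if it has a strategy for finite stacks of trees of set length.

Classes are definable from parameters, so statements quantifying over classes are to be read in a given model of ZFC. Cardinals and cofinalities are those of $V$ unless we say otherwise. We often use the following two facts. The first is a consequence of the initial segment condition, and the second of Replacement.

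\begin{itemize}
\item[(ISC)] Let $E$ be on the sequence of $M$, and let $\eta$ be a cardinal of $M|\lh(E)$ with $\cp(E)^{+M|\lh(E)}<\eta<\nu(E)$. Then the trivial completion of $E\rest\eta$ has natural length $\eta$ and is on the sequence of $M$ below $\lh(E)$.
\item[(PD)] Let $C$ be a club class and $\tau$ a regular cardinal. If at least one $x\in V_\mu$ is assigned to each $\mu\in C$ of cofinality $\tau$, then some $x$ is assigned to unboundedly many $\mu$.
\end{itemize}

Say that a tree $\T$ of length $\OR$ {\em converges} to the weasel $N$ if there is a strictly increasing sequence of successor cardinals $\lambda_\alpha$ of $N$ such that $\M_\alpha$ agrees with $N$ below $\lambda_\alpha$, and $\lh(E_\alpha)=\lambda_\alpha$ whenever $E_\alpha\neq\emptyset$. An unpadded tree converges to its common part model $\M(\T)$. The two trees of a coiteration of length $\OR$ converge to the same weasel, with the same $\lambda_\alpha$.

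Let $C_\T$ be the club of uncountable limit cardinals closed under $\alpha\mapsto\lambda_\alpha$. If $\lambda\in C_\T$, then $\M_\lambda$ agrees with $N$ below $\lambda^{+N}$, the extenders used before stage $\lambda$ have length $<\lambda$, and all others have natural length $\geq\lambda$.

A cofinal branch $b$ of $\T$ is a club class, so there is at most one. We call $b$ {\em tight} if $\M_0$ is a weasel, $b$ does not drop, and $\pi_{0,\OR}{}''\OR\subset\OR$. In that case $\M_{\OR}=N$ and $\pi_{0,\OR}\colon\M_0\to N$ is elementary. Otherwise we say that $b$ {\em overshoots}.

\begin{defn}\label{def-univ}
Let $W$ be an iterable weasel. Let $(\T,\U)$ range over the coiterations of length $\OR$ of $W$ with arbitrary premice, where $\T$ follows the strategy of $W$. Then $W$ is
\begin{itemize}
\item[(1)] {\em universal} if, whenever both trees have cofinal branches, that of $\U$ is tight;
\item[(2)] {\em strongly universal} if $\U$ never has an overshooting branch, and $\U$ has a cofinal branch whenever $\T$ has one;
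\item[(3)] {\em totally universal} if both trees always have cofinal branches, and that of $\U$ is tight.
\end{itemize}
\end{defn}

Clause (1) is the notion of \cite{UW} Def.\ 2.1 and \cite{ALI} \S 4, since tightness gives $\M^\U_{\OR}\trianglelefteq\M^\T_{\OR}$. For the weasels we produce, every tree follows the strategy (cf.\ \ref{standard}), so the requirement on $\T$ costs nothing.

\begin{defn}\label{def-woodin}
Let $N$ be a weasel, and let $A\subset\OR$ be amenable to $N$. An extender $E$ with critical point $\kappa$ {\em coheres with} $A$ if $i_E(A\cap\kappa)\cap\nu(E)=A\cap\nu(E)$. An extender $F$ on the sequence of $N$ is {\em full} if $\nu(F)$ is a cardinal of $N$. We call $\kappa$ {\em $A$-strong} in $N$ if it is the critical point of arbitrarily long full extenders which cohere with $A$. Finally, $N$ satisfies {\em ``$\OR$ is Woodin''} if there is an $A$-strong cardinal for every $A$ definable over $N$ from parameters.
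\end{defn}

We use the same words for set-sized premice satisfying ZFC. Full extenders are total. If $\OR$ is Woodin, then the $A$-strong cardinals are unbounded, as one sees by passing to $(A\setminus\beta)\cup\{\beta\}$.

Let $\T$ converge to $N$ and let $\mu\in C_\T$. If $X\in\pw(\mu)\cap N$, then $X\in\ran(\pi_{\beta\mu})$ for some $\beta<_T\mu$, and every extender used on $(\beta,\mu)_T$ coheres with $X$. Therefore:
\begin{itemize}
\item[(Coh)] Given fewer than $\cf(\mu)$ classes amenable to $N$, every extender used on some final segment of $[0,\mu)_T$ coheres with all of them.
\end{itemize}

The next lemma is the familiar analysis of a winning branch (cf.\ the proof of \cite{UW} Thm.\ 2.2).

\begin{lemma}\label{overshoot}
Let $\T$ converge to $N$, and let $b$ overshoot. There is a club $C_b\subset b\cap C_\T$ such that for all $\lambda<\mu$ in $C_b$:
\begin{itemize}
\item[(a)] $(\lambda,\mu]_T$ does not drop, $\cp(\pi_{\lambda\mu})=\lambda$, and $\pi_{\lambda\mu}(\lambda)=\mu$;
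\item[(b)] $\pw(\lambda)\cap\M_\lambda=\pw(\lambda)\cap N$, and $N|\lambda\prec N$;
\item[(c)] every $X\in\pw(\mu)\cap N$ is a section $\{\xi:\langle a,\xi\rangle\in\pi_{\lambda\mu}(A)\}$, where $a<\mu$ and $A\in\pw(\lambda)\cap N$.
\end{itemize}
\end{lemma}

\pf We only consider members of $b$ beyond its finitely many drops in model or degree. Call an ordinal $\theta\in\M_\alpha$ unbounded if its images along $b$ are unbounded in $\OR$. Some ordinal is unbounded. If the models on $b$ are weasels, this is what overshooting means. If they are sets, then $b$ uses a proper class of extenders. So for club many $\mu$ the next extender on $b$ has a critical point $\geq\mu$. This critical point is $\pi_{\alpha\mu}(\theta)$ for some $(\alpha,\theta)\in V_\mu$, and (PD) applies.

Let $\theta_\alpha$ be the least unbounded ordinal of $\M_\alpha$. As the models of $\T$ are well-founded, $\pi_{\alpha\beta}(\theta_\alpha)=\theta_\beta$ for all large enough $\alpha<\beta$ in $b$. Let $C_b$ consist of the large $\lambda\in b\cap C_\T$ which are limits of stages where $b$ uses an extender, and which bound all images of the ordinals below $\theta_\alpha$ for $\alpha\in b\cap\lambda$. For such $\lambda$ we have $\theta_\lambda\leq\lambda\leq\cp(\pi_{\lambda,\OR})\leq\theta_\lambda$. This gives (a), and (b) follows.

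As usual, $\pi_{\lambda\mu}$ maps $\lambda^{+N}$ cofinally into $\mu^{+N}$. So in (c) we have $X\in\pi_{\lambda\mu}(N|\xi)$ for some $\xi<\lambda^{+N}$, and we let the sections of $A$ list $\pw(\lambda)\cap N|\xi$.
\done{overshoot}

For $\lambda\in C_b$ and $A\in\pw(\lambda)\cap N$ put $A^b=\bigcup\{\pi_{\lambda\mu}(A):\lambda<\mu\in C_b\}$. This class is amenable to $N$, and every extender used on $b$ after $\lambda$ coheres with it. If $\mu$ is a limit point of $C_b$, then every $X\in\pw(\mu)\cap N$ equals $(X\cap\lambda)^b\cap\mu$ for all large enough $\lambda\in C_b\cap\mu$.

We now turn to the existence of branches. Say that $E$ {\em straddles} $\lambda$ if $\cp(E)<\lambda\leq\nu(E)$.

\begin{lemma}\label{criterion}
Let $\T$ converge to $N$, let $C\subset C_\T$ be club, and let $\tau$ be regular. Suppose that for every $\mu\in C$ of cofinality $\tau$ there is $\beta<_T\mu$ such that no extender used on $(\beta,\mu)_T$ straddles a member of $C\setminus(\beta+1)$. Then $\T$ has a cofinal branch.
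\end{lemma}

\pf For such $\beta$ and $\mu$ we have $C\cap(\beta,\mu)\subset[0,\mu)_T$. For if $\lambda$ is a counterexample, then there are consecutive members $\gamma<\lambda<\alpha+1$ of $[\beta,\mu)_T$, and $\cp(E_\alpha)<\nu(E_\gamma)<\lambda\leq\nu(E_\alpha)$. By (PD), a single $\beta$ works for unboundedly many $\mu$. So $C\setminus(\beta+1)$ is linearly ordered by $<_T$, and it generates a cofinal branch.
\done{criterion}

\begin{lemma}\label{woodin}
If $\T$ converges to $N$ and has no cofinal branch, then $N$ satisfies ``$\OR$ is Woodin.''
\end{lemma}

\pf Suppose that $A$ is amenable to $N$ and no cardinal is $A$-strong in $N$. Let $f(\kappa)$ bound the lengths of the full extenders with critical point $\kappa$ which cohere with $A$. Let $C$ consist of the members of $C_\T$ closed under $f$.

Suppose an extender $E$ used in $\T$ coheres with $A$ and straddles $\lambda\in C$, and put $\kappa=\cp(E)$. Pick a cardinal $\eta$ of $N$ with $\max(\kappa^{+N},f(\kappa))<\eta<\lambda$. By (ISC), the trivial completion of $E\rest\eta$ is a full extender of $N$ which coheres with $A$. This contradicts $\eta>f(\kappa)$. So (Coh) and \ref{criterion}, with $\tau=\omega$, give a cofinal branch.
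\done{woodin}

\begin{lemma}\label{transfer}
If one tree of a coiteration of length $\OR$ has an overshooting branch, then the other has a tight cofinal branch.
\end{lemma}

\pf Let the trees $\T$ and $\U$ converge to $N$, and let $b$ be an overshooting branch of $\T$. Put $\lambda_*=\min(C_b)$, and let $C$ be the class of limit points of $C_b$.

Suppose an extender $E$ used in $\U$ coheres with $A^b$ for every $A\in\pw(\lambda_*)\cap N$, and straddles a member of $C$. Put $\kappa=\cp(E)$. There is $\eta\in C_b$ with $\max(\kappa,\lambda_*)<\eta<\nu(E)$. By (ISC) we have $E\rest\eta\in N$. So
$$\{i_E(B)\cap\eta : B\in\pw(\kappa)\cap N\}$$
is an element of $N$ which has size $<\eta$ there. It contains all the sets $A^b\cap\eta$. By \ref{overshoot} (c), $N$ has only $\eta$ many subsets of $\eta$, which is absurd. So (Coh) and \ref{criterion}, with $\tau=\lambda_*^{++}$, give a cofinal branch $c$ of $\U$.

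Suppose $c$ overshoots too. Choose a limit point $\mu$ of $C_b\cap C_c$ with this property: whenever $\lambda\in C_b\cap C_c\cap\mu$, $A\in\pw(\lambda)\cap N$ and $A^b\neq A^c$, these two classes differ below $\mu$. If $X\in\pw(\mu)\cap N$, then $X=(X\cap\lambda)^b\cap\mu=(X\cap\lambda)^c\cap\mu$ for some such $\lambda$, and hence $X^b=X^c$. So the first extenders used after $\mu$ on $b$ and on $c$ are compatible. This cannot happen in a coiteration (cf.\ the proof of \cite{OIMT} Thm.\ 3.11).
\done{transfer}

\section{The existence of a universal weasel.}

Call a premouse $M$ {\em small} if no extender on its sequence, including the top one, has a critical point $\kappa$ such that $M|\kappa$ satisfies ``$\OR$ is Woodin.'' The following lemma collects standard facts about iterability below a Woodin cardinal.

\begin{lemma}\label{standard}
\begin{itemize}
\item[(a)] Let $W$ be an iterable weasel. Suppose that $W$ is small, or that there is no inner model with a Woodin cardinal. Then every tree on $W$ follows the strategy of $W$. If such a tree converges to $N$, then $N$ is iterable, and $N$ is small if $W$ is.
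\item[(b)] If there is an inner model with a Woodin cardinal, then some countable iterable premouse is not small.
\item[(c)] If some iterable premouse is not small, or some iterable weasel satisfies ``$\OR$ is Woodin,'' then some small iterable weasel satisfies ``$\OR$ is Woodin.''
\end{itemize}
\end{lemma}

\pf Let $\T$ be a tree of set-sized limit length, and put $\delta=\delta(\T)$. If $\delta$ is not Woodin in $L[\M(\T)]$, let $Q(\T)$ be the first level of that model which defines a witness to this. By the uniqueness theorem (\cite{OIMT} \S 6.2), at most one cofinal branch $b$ has $Q(\T)\trianglelefteq\M_b$.

If $\M(\T)$ is small, then $Q(\T)$ exists and lies only finitely many levels above $\M(\T)$. For otherwise $\M(\T)$ satisfies ``$\OR$ is Woodin,'' and some $\kappa$ is $A$-strong in it for a set $A$ coding its elementary diagram. Then $\M(\T)|\kappa\prec\M(\T)$, contradicting smallness.

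(a) In either case $Q(\T)$ exists for every such tree on $W$. Moreover, no active level of $W$, and hence of an iterate of $W$, has a Woodin cardinal. (In the second case, iterating the top extender of such a level of $W$ would leave an inner model with one.) So $Q(\T)\trianglelefteq\M_b$ for every cofinal well-founded branch $b$, and such a branch is unique.

If a tree on $W$ converges to $N$ and $\theta$ is a successor cardinal of $N$, then $N|\theta$ is a cardinal initial segment of an iterate of $W$. So it is iterable, and its strategy is unique for the same reason. These strategies fit together to a strategy for $N$. Smallness of $W$ passes to each $N|\theta$ by elementarity.

(b) Work in the inner model. By \cite{FSIT} Thm.\ 11.3 and its proof, the background construction yields a weasel with a Woodin cardinal witnessed by extenders on its sequence. By the argument above, this weasel is not small. Let $P$ be the collapse of a countable elementary submodel of its least non-small initial segment. Then $\M(\T)$ is small for every tree $\T$ in a stack on $P$. So by the iterability theorem of \cite{FSIT} \S 12 the following holds.
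\begin{quote}
Every countable putative finite stack on $P$ whose branches are chosen by the structures $Q(\T)$ either has a well-founded last model, or its last tree $\T$ has a cofinal branch $b$ with $Q(\T)$ an initial segment of the well-founded part of $\M_b$.
\end{quote}
This statement is $\Pi^1_2$ in a code for $P$, so it holds in all generic extensions of $V$. The branches it provides are unique, so by the homogeneity of the collapse they lie in $V$ whenever the stack does. Thus $P$ is iterable in $V$.

(c) We may assume that some iterable $P$ is not small, and that all its proper initial segments are small. Let $\kappa$ be the critical point of its top extender, and iterate this extender $\OR$ times. The iteration converges to an elementary extension of $P|\kappa$. This weasel is small and satisfies ``$\OR$ is Woodin,'' and it is iterable as in (a).
\done{standard}

Let $C^{(n)}$ be the club class of all $\eta$ with $V_\eta\prec_{\Sigma_n}V$. Every club class contains a final segment of some $C^{(n)}$.

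\begin{defn}
A weasel $N$ is {\em dominating} if for every $n$ there is an unbounded subclass of $C^{(n)}$ which is definable over $N$ without parameters.
\end{defn}

\begin{lemma}\label{dom}
Let $N$ be dominating.
\begin{itemize}
\item[(a)] There is no nontrivial elementary embedding of a weasel into $N$.
\item[(b)] If $j\colon N\to N'$ is elementary, then there is no club class of $\lambda$ with $N'|\lambda\prec N'$.
\item[(c)] If $N$ is iterable, then $N$ is universal.
\end{itemize}
\end{lemma}

\pf (a) Let $j\colon W\to N$ have critical point $\kappa$. Choose $n$ such that all large members of $C^{(n)}$ are closed under $j$. There is a club $D\subset C^{(n)}$ definable over $N$ without parameters. Let $\bar D$ have the same definition over $W$. If $\alpha\in\bar D$ is large, then $j(\alpha)\in D$ is closed under $j$, which forces $j(\alpha)=\alpha$. But $\bar D$ has arbitrarily large members whose cofinality in $W$ is $\kappa$, and $j$ moves these.

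(b) Let $C$ be such a club. We may assume that its members are closed under $j$. Choose an unbounded $D$, definable over $N$ without parameters, a final segment of which is contained in $C$. Put $f(\alpha)=\min(D\setminus(\alpha+1))$, and let $f'$ have the same definition over $N'$. If $\alpha<\lambda\in C$, then
$$f(\alpha)\leq j(f(\alpha))=f'(j(\alpha))<\lambda,$$
because $N'|\lambda\prec N'$. For large $\alpha$ we may take $\lambda=f(\alpha)$, a contradiction.

(c) Let $(\T,\U)$ be a coiteration of $N$ with some premouse, converging to $N'$. Suppose $\U$ has an overshooting branch. By \ref{transfer}, $\T$ has a tight branch, which gives an elementary $j\colon N\to N'$. Now \ref{overshoot} (b) contradicts (b).
\done{dom}

\begin{thm}\label{tree}
Let $W$ be an iterable weasel satisfying ``$\OR$ is Woodin.'' There is a tree $\T$ of length $\OR$ on $W$, following the strategy of $W$, such that $\T$ has no cofinal branch and $\M(\T)$ is dominating.
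\end{thm}

\pf Let $F$ be a full extender of a weasel $M$, with critical point $\kappa$. Call $F$ {\em bad} if there are $D\in\pw(\kappa)\cap M$, a formula $\varphi$, and $x\in V_\kappa$ such that
\begin{center}
$V_\eta\models\varphi(x)$ for some $\eta\in i_F(D)\cap\nu(F)$, but for no $\eta\in D$.
\end{center}
Here $V_\eta$ is the rank initial segment of the true universe, and $V_\eta\models\varphi(x)$ is understood to imply $x\in V_\eta$.

\bigskip
\noindent{\bf Claim 1.} A weasel $N$ which satisfies ``$\OR$ is Woodin'' and has no bad extender is dominating.

\bigskip
Let $D_0$ be the class of nonzero ordinals, and let $D_{n+1}$ be the class of cardinals which are $D_n$-strong in $N$. Each $D_n$ is unbounded and definable over $N$ without parameters. We show $D_n\subset C^{(n)}$ by induction on $n$.

Let $\kappa\in D_{n+1}$ and $x\in V_\kappa$, and suppose that $\exists y\,\psi(x,y)$ is true, where $\psi$ is $\Pi_n$. Choose $\eta\in D_n$ such that $V_\eta$ contains $x$ and a witness. As $\eta\in C^{(n)}$, we have $V_\eta\models\exists y\,\psi(x,y)$. Choose a full $F$ with critical point $\kappa$ and $\nu(F)>\eta$ which coheres with $D_n$. Then $\eta\in i_F(D_n\cap\kappa)$. Since $F$ is not bad, $V_{\bar\eta}\models\exists y\,\psi(x,y)$ for some $\bar\eta\in D_n\cap\kappa$. As $\bar\eta\in C^{(n)}$, there is a true witness in $V_\kappa$. By the Tarski--Vaught criterion, $\kappa\in C^{(n+1)}$. This proves Claim 1.

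\bigskip
We now build $\T$, using the strategy at limit stages. Let $E_0$ be the first full extender of $W$. For $\alpha>0$ let $E_\alpha$ be the first bad extender of $\M_\alpha$, and stop if there is none.

The ordinal $\nu(E_\alpha)$ is a cardinal of $\M_\alpha$ and of all later models, so there are no drops. In the later models $\lh(E_\alpha)$ is the cardinal successor of $\nu(E_\alpha)$. So an extender of length $<\lh(E_\alpha)$ which is full, or bad, in a later model is already so in $\M_\alpha$. It follows that the lengths increase. It also follows that $\M(\T)$ has no bad extender if $\T$ has length $\OR$.

\bigskip
\noindent{\bf Claim 2.} $\T$ has length $\OR$ and has no cofinal branch.

\bigskip
Suppose that $\T$ has a last model or a tight cofinal branch. Then we get a nontrivial elementary embedding of $W$ into a weasel $N$ with no bad extender. By elementarity and Claim 1, $N$ is dominating. This contradicts \ref{dom} (a).

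Suppose that $\T$ has an overshooting branch $b$. For a limit point $\mu$ of $C_b$, let $F_\mu$ be the extender applied to $\M_\mu$ on $b$. It is bad and has critical point $\mu$. So its badness is witnessed by $A^b\cap\mu$, $\varphi$ and $x$, for some $\lambda\in C_b\cap\mu$ and $A\subset\lambda$. By (PD) there are $\mu<\mu'$ with the same $(\lambda,A,\varphi,x)$. Since $F_\mu$ coheres with $A^b$ and is bad, $V_\eta\models\varphi(x)$ for some $\eta\in A^b\cap\nu(F_\mu)\subset A^b\cap\mu'$. The badness of $F_{\mu'}$ says that there is no such $\eta$. This proves Claim 2.

\bigskip
By \ref{woodin}, $\M(\T)$ satisfies ``$\OR$ is Woodin.'' By Claim 1 it is dominating.
\done{tree}

\noindent{\sc Proof of \ref{main}.} If there is no inner model with a Woodin cardinal, this is the theorem of \cite{UW}; it also follows from \ref{strong}. Otherwise \ref{standard} (b) and (c) give a small iterable weasel $W$ satisfying ``$\OR$ is Woodin.'' Let $\T$ be as in \ref{tree}, and put $N=\M(\T)$. Then $N$ is iterable by \ref{standard} (a), and universal by \ref{dom} (c).
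\done{main}

This $N$ is not strongly universal. In its coiteration with $W$, the weasel $N$ does not move and the tree on $W$ is $\T$. Also, its coiteration with the countable premouse $P$ of \ref{standard} (b) has length $\OR$. For $N$ is a proper class and $P$ is not small, so neither side can reach an initial segment of the other without dropping.

\section{$K$ is strongly universal.}

Say that a weasel $W$ has {\em weak covering} if $\cf(\alpha^{+W})\geq|\alpha|$ for all large enough ordinals $\alpha$. By \cite{JS} Thm.\ 1.1, if there is no inner model with a Woodin cardinal, then $K$ is an iterable weasel with weak covering. (For the passage from normal trees to stacks, see also \cite{Stacks}.) So \ref{strong} is a special case of the following theorem, which has no anti-large cardinal hypothesis.

\begin{thm}\label{covering}
Every iterable weasel with weak covering is strongly universal.
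\end{thm}

We need two lemmas. We shall use the fact that the iteration map along a non-dropping branch is continuous at every ordinal whose cofinality in the base model is not measurable there. In particular it is continuous at successor cardinals.

\begin{lemma}\label{cof}
Let $k\colon P\to P'$ be an elementary embedding of passive premice satisfying ${\rm ZFC}^-$, and let $\delta$ be infinite with $k''\delta\subset\delta$. Suppose every element of $P'$ is of the form $k(h)(a)$, where $a\leq\delta$ and $h\in P$ has domain $\delta$. Let $\nu\geq\delta$ be a cardinal of $P'$, let $\theta$ be least with $k(\theta)>\nu$, and suppose that $\theta^{+P}$ exists. Then $\cf(\nu^{+P'})=\cf(\theta^{+P})$.
\end{lemma}

\pf For $\xi<\theta^{+P}$, let $\eta_\xi$ be the supremum of the ordinals below $\nu^{+P'}$ of the form $k(h)(a)$ with $h\in P|\xi$ and $a\leq\delta$. Let $e\in P$ map $\theta$ onto $P|\xi$. Since $k''\theta\subset\nu+1$, these ordinals are of the form $k(e)(x)(a)$ with $x,a\leq\nu$. Hence $\eta_\xi<\nu^{+P'}$.

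Every ordinal below $\nu^{+P'}$ is $k(h)(a)$ for some $h\colon\delta\to\theta^{+P}$, and such an $h$ lies in $P|\theta^{+P}$ because $\delta\leq\theta$. So $\xi\mapsto\eta_\xi$ is nondecreasing and cofinal in $\nu^{+P'}$.
\done{cof}

\begin{lemma}\label{hull}
Let $\mu$ be an uncountable limit cardinal and $\Omega=\mu^+$. Let $P$ be an iterable passive premouse of height $\Omega$ whose largest cardinal is $\mu$. Suppose $P$ is the union of an increasing chain of elementary submodels $X_n$, $n<\omega$. Then for some $n$ the following holds.
\begin{itemize}
\item[$(*)_n$] If $\lambda<\mu$ is an uncountable limit cardinal and $X_n\cap\lambda$ is bounded in $\lambda$, then $X_n$ contains a successor cardinal $\gamma$ of $P$ with $\lambda<\gamma<\mu$ and $\cf(\gamma)<\lambda$.
\end{itemize}
\end{lemma}

\pf We first make two additional assumptions:
\begin{itemize}
\item[(i)] $\cf^P(\mu)$ is not measurable in $P$;
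\item[(ii)] the set $S$ of all $\alpha<\Omega$ such that $\cf^P(\alpha)$ is not measurable in $P$ is stationary.
\end{itemize}
Fix $n$ such that $S\cap X_n$ is stationary. Call $\Gamma\subset S\cap X_n$ thick if it contains all but nonstationarily many members of $S\cap X_n$. The intersection of $\mu$ many thick sets is thick. So there is a thick $\Gamma$ such that $Y=\Hull^P(\Gamma)$ satisfies $Y\cap\mu\subset\Hull^P(\Gamma')$ for every thick $\Gamma'$. Let $\sigma\colon H\to P$ invert the collapse of $Y$. Then $H$ is iterable, has height $\Omega$ and largest cardinal $\mu$, and satisfies (i).

The coiteration of $H$ with $P$ ends with iteration maps $i\colon H\to Q$ and $j\colon P\to Q$, where $Q$ has height $\Omega$. This is the universality of stable collapsing weasels from \cite{JS}, and we recall the reason. By (i), the maps are continuous at $\mu$. So a model reached in fewer than $\Omega$ steps has height $\Omega$ if there is no drop on the way, and has size $<\Omega$ otherwise. If the coiteration lasted $\Omega$ steps, then $\Omega$ would be a limit of cardinals in both $\Omega$-th models. Each branch would then drop or move $\mu$ to $\Omega$ or beyond. The usual termination argument, which is the last paragraph of the proof of \ref{transfer} with $\Omega$ in place of $\OR$, rules this out. So the coiteration ends before $\Omega$. One side ends, without a drop, in an initial segment of the other. Comparing heights, neither side drops and the last models are equal.

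Let $\Gamma'$ consist of the $\alpha\in\Gamma$ closed under $\sigma$, $i$ and $j$. It is thick. Each $\alpha\in\Gamma'$ is fixed by $\sigma$, because $\alpha\in\ran(\sigma)$. Its cofinality is therefore non-measurable in both $H$ and $P$, so it is fixed by $i$ and $j$ as well. Thus $i$ and $j\circ\sigma$ agree on $\Hull^H(\Gamma')$, which contains $\mu$ as a subset by the choice of $\Gamma$. Since $i$ is continuous at successor cardinals, $\sigma$ is continuous at every successor cardinal of $H$ below $\mu$.

Now let $X_n\cap\lambda$ be bounded in $\lambda$. Let $\zeta<\lambda$ be the order type of $Y\cap\lambda$. Then $\zeta^{+H}<\lambda$ and $\sigma(\zeta)\geq\lambda$. So $\gamma=\sigma(\zeta^{+H})\in X_n$ is a successor cardinal of $P$ between $\lambda$ and $\mu$, and $\cf(\gamma)\leq\zeta^{+H}<\lambda$. This proves $(*)_n$.

\bigskip
It remains to remove (i) and (ii). Let $\rho$ be measurable in $P$, let $U$ be the measure of order zero on $\rho$, and let $k\colon P\to\Ult(P,U)$ be the ultrapower map. All limit cardinals $\leq\mu$ are closed under $k$. The map $A\mapsto k(A)\cap\mu$ is injective on $\pw(\mu)\cap P$, so $\Omega$ is the successor of $\mu$ in the ultrapower (or its height). Put
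$$P'=\Ult(P,U)|\Omega,\qquad X_n'=\{k(g)(\rho):g\in X_n\}\cap P'.$$
Discarding finitely many $X_n$, we may assume that $U\in X_0$, and that $P'$ is represented by a function in $X_0$ if it is an element of the ultrapower. Then $P'$ and the $X'_n$ satisfy the hypotheses of the lemma.

We claim that $(*)_n$ for $P'$ implies $(*)_n$ for $P$. For an ordinal $x\in X_n'$, let $\theta(x)$ be least with $k(\theta(x))>x$. Then $\theta(x)\leq x+1$. Also $\theta(x)\in X_n$, as it is definable from $U$ and a function representing $x$. Suppose $X_n\cap\lambda\subset\kappa<\lambda$. Then $X_n'\cap\lambda\subset k(\kappa)<\lambda$. So there is $\gamma'=\nu^{+P'}\in X_n'$ as in $(*)_n$. Put $\gamma=\theta(\nu)^{+P}\in X_n$. As $\lambda\leq\theta(\nu)<\mu$, we have $\lambda<\gamma<\mu$. If $\nu<\rho$, then $\gamma=\gamma'$. Otherwise $\cf(\gamma)=\cf(\gamma')$ by \ref{cof}. This proves the claim.

If $\alpha<\Omega$ is closed under $k$ and has cofinality $\rho$ in $P$, then it has cofinality $\rho$ in $P'$, where $\rho$ is not measurable. So if (i) fails, one such step with $\rho=\cf^P(\mu)$ arranges (i). If (ii) then fails, take a second step with a $\rho$ which is the cofinality of stationarily many $\alpha<\Omega$. This time $k(\mu)=\mu$, so (i) is preserved, and (ii) now holds.
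\done{hull}

\noindent{\sc Proof of \ref{covering}.} Let $W$ be iterable with weak covering. Let $(\T,\U)$ be a coiteration of $W$ with a premouse $M$, converging to $N$.

Suppose first that $\T$ has a tight branch $b$. Let $C\subset b\cap C_\T$ be a club of $\lambda$ which are closed under $\pi^\T_{0,\OR}$ and satisfy $\pi^\T_{\lambda,\OR}\rest\lambda={\rm id}$. Take $\min(C)$ above the bound for weak covering, and above $|M|$ if $M$ is a set. For singular $\mu\in C$ we have $\mu^{+W}=\mu^+$, and $A\mapsto\pi^\T_{0,\OR}(A)\cap\mu$ is injective on $\pw(\mu)\cap W$. Hence
\begin{equation}\label{succ}
\mu^{+N}=\mu^+\quad\mbox{for all singular }\mu\in C.
\end{equation}

\noindent{\bf Main Claim.} $\U$ has a cofinal branch.

\bigskip
We verify the hypothesis of \ref{criterion} for $\U$, with $\tau=\omega$. Let $\mu\in C$ have cofinality $\omega$, and put $P=N|\mu^+$. By (\ref{succ}), $\M^\U_\mu$ has size at least $\mu^+$. If $M$ were a set or $[0,\mu)_U$ dropped, it would have size at most $\mu$. So the models on $[0,\mu]_U$ are weasels, and the maps between them are elementary. The premouse $P$ is an initial segment of both $\M^\T_\mu$ and $\M^\U_\mu$, and it is iterable because the former is.

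Choose increasing sequences $(\alpha_n)$ and $(\beta_n)$, cofinal in $[0,\mu)_T$ and $[0,\mu)_U$ respectively, such that $P$ is in the ranges of $\pi^\T_{\alpha_0\mu}$ and $\pi^\U_{\beta_0\mu}$. The sets
$$X_n=P\cap\ran(\pi^\T_{\alpha_n\mu})\cap\ran(\pi^\U_{\beta_n\mu})$$
form an elementary chain with union $P$. Let $n$ be given by \ref{hull}, and choose $\beta<_U\mu$ above $\alpha_n$ and $\beta_n$.

Suppose an extender $E$ used on $(\beta,\mu)_U$ straddles some $\lambda\in C\setminus(\beta+1)$. Then $\ran(\pi^\U_{\beta_n\mu})$ misses the interval $[\cp(E),\lambda)$, so $X_n\cap\lambda$ is bounded in $\lambda$. By $(*)_n$, there is a successor cardinal $\gamma>\lambda$ of $P$ with $\gamma\in X_n$ and $\cf(\gamma)<\lambda$.

Since $\alpha_n<_T\lambda<_T\mu$, we have $\gamma=\pi^\T_{\lambda\mu}(\bar\gamma)$ for some $\bar\gamma$. Then $\bar\gamma$ is the successor in $\M^\T_\lambda$ of a cardinal $\nu\geq\lambda$, and $\cf(\bar\gamma)=\cf(\gamma)$ by continuity. The extenders used on $[0,\lambda)_T$ have length $<\lambda$, so \ref{cof} applies to $k=\pi^\T_{0\lambda}$ and $\delta=\lambda$. It gives $\theta\geq\lambda$ with $\cf(\bar\gamma)=\cf(\theta^{+W})$. By weak covering, $\cf(\bar\gamma)\geq\lambda$. This contradiction proves the Main Claim.

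\bigskip
If $\T$ has an overshooting branch, then $\U$ has a cofinal branch by \ref{transfer}. So $\U$ has a cofinal branch whenever $\T$ has one.

Finally, suppose $\U$ has an overshooting branch $c$. By \ref{transfer}, $\T$ has a tight branch, so (\ref{succ}) holds for some club $C$. But \ref{overshoot} (c) gives $|\pw(\mu)\cap N|=\mu$ for all large $\mu\in C_c$. Any large singular $\mu\in C\cap C_c$ yields a contradiction.
\done{covering}

\section{Total universality and the Woodinness of $\OR$.}

\noindent{\sc Proof of \ref{total}.} Assume (d). By \ref{standard} (b) and (c), there is no inner model with a Woodin cardinal. If a tree on an iterable weasel converges to $N$, then $N$ is iterable by \ref{standard} (a). So $N$ does not satisfy ``$\OR$ is Woodin,'' and the tree has a cofinal branch by \ref{woodin}. This gives (c). In particular, the tree on $K$ has a cofinal branch in every coiteration of length $\OR$, so (b) follows from \ref{strong}.

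Clearly (b) implies (a), and (c) implies (d) by \ref{tree}.

It remains to show that (a) implies (d). Let $W$ be iterable and totally universal, and suppose that (d) fails. By \ref{standard}, \ref{tree} and \ref{woodin}, there is a small, iterable, dominating weasel $N$ which satisfies ``$\OR$ is Woodin.'' Coiterate $W$ with $N$, using their strategies.

If the coiteration ends at a set stage, then neither side drops and the last models are equal. Otherwise both trees have cofinal branches, and the one on the side of $N$ is tight. The one on the side of $W$ is then tight too, by \ref{overshoot} (b) and \ref{dom} (b). In either case $W$ and $N$ embed elementarily into a common weasel. So $W$ is small and satisfies ``$\OR$ is Woodin.''

Now apply \ref{tree} to $W$ itself, getting a tree $\T$ with no cofinal branch. The weasel $\M(\T)$ is iterable by \ref{standard} (a). In the coiteration of $W$ with $\M(\T)$, the latter does not move and the tree on $W$ is $\T$. So $W$ is not totally universal.
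\done{total}

The proof shows that it makes no difference in (a) whether the opponents are arbitrary premice or only iterable weasels.

To see that (d) does not follow from the hypothesis of \cite{UW}, let $\delta$ be the Woodin cardinal of $M_1$. It is well known that $M_1|\delta$ satisfies ``ZFC $+$ there is no inner model with a Woodin cardinal,'' and it believes that it is itself an iterable weasel (cf.\ \cite{SS}). It also satisfies ``$\OR$ is Woodin.'' In this universe $K$ is strongly universal, but no iterable weasel is totally universal.

\end{document}
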